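\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\qp}{\mathbf{Q}_p}
\newcommand{\zp}{\mathbf{Z}_p}
\newcommand{\PP}{\mathbf{P}^1}
\newcommand{\Rob}{\mathscr{R}}
\newcommand{\Ed}{\mathscr{E}^{\dagger}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gal}{\mathrm{Gal}(\overline{\mathbf{Q}}_p/\qp)}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\rig}{\mathrm{rig}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\pr}{pr}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

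\begin{document}

\title[Poles and algebraic vectors]
{De Rham deformations and poles of locally algebraic vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Pi$ be a supersingular Banach representation of $\GL_2(\qp)$ with nonzero
locally algebraic vectors. Dospinescu proved that such vectors are dense in a
self-extension of $\Pi$ exactly when the associated Galois representation is de
Rham. We give a short proof, which needs no reciprocity law and no description of
the Kirillov model. Colmez's criterion for $\Pi$ itself to have locally algebraic
vectors is not assumed: it follows from the same argument.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The main result}
Fix a prime $p$, a finite extension $L$ of $\qp$ and a unitary character
$\delta:\qp^*\to O_L^*$, and put $G=\GL_2(\qp)$. We write $\Rep_L(\delta)$ for the
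category of unitary $L$-Banach representations of $G$ with central character
$\delta$ whose unit ball has finite length modulo $p$. An absolutely irreducible
object is \emph{supersingular} if it does not occur as a subquotient in the
parabolic induction of a unitary character. Every object $\Pi$ contains the
subspaces $\Pi^{\alg}\subset\Pi^{\an}$ of locally algebraic and locally analytic
vectors. Colmez's functor \cite[ch.~IV]{Cbig} attaches to $\Pi$ a
finite-dimensional $L$-representation $V(\Pi)$ of $\Gal$. This functor is exact,
and we use its contravariant normalisation, as in \cite{CD,Dext}.

Our purpose is to give a simple proof of the main theorem of \cite{Dext}.

\begin{theorem}[Dospinescu]\label{main}
Let $0\to\Pi\to\Pi_1\to\Pi\to0$ be an exact sequence in $\Rep_L(\delta)$, with
$\Pi$ supersingular and $\Pi^{\alg}\neq0$. The following are equivalent:

a) $\Pi_1^{\alg}$ is dense in $\Pi_1$;

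b) $\Pi_1^{\alg}\neq\Pi^{\alg}$;

c) $V(\Pi_1)$ is de Rham.
\end{theorem}

The original statement assumes $p\geq5$. That assumption served only to know
Theorem~\ref{dim2} below, which is now available for all $p$ by \cite{CDP}.

\subsection{Link with Colmez's theorem and with earlier work}
Theorem~\ref{main} answered a question of Pa\v{s}k\={u}nas, and it enters his
local proof of the Breuil--M\'ezard conjecture \cite{PaBM}. It is an infinitesimal
version of a theorem of Colmez \cite[th.~0.20]{Cbig}, reproved in \cite{Dinf}: for
$\Pi$ supersingular, $\Pi^{\alg}\neq0$ if and only if $V(\Pi)$ is de Rham with
distinct Hodge--Tate weights. We shall prove the two theorems together.

Let $A=L[\eps]/(\eps^d)$, with $d\geq1$. A \emph{deformation of $\Pi$ to $A$} is an
object $\Pi_A$ of $\Rep_L(\delta)$ with an action of $A$ by endomorphisms, such
that $\Pi_A$ is free over $A$ and $\Pi_A/\eps\Pi_A\simeq\Pi$. For $d=2$ this is the
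same thing as a self-extension of $\Pi$.

\begin{theorem}\label{general}
Let $\Pi_A$ be a deformation to $A$ of a supersingular $\Pi\in\Rep_L(\delta)$. The
following are equivalent:

a) $\Pi_A^{\alg}$ is dense in $\Pi_A$;

b) $\Pi_A^{\alg}\not\subset\eps\Pi_A$;

c) $V(\Pi_A)$ is de Rham and the two Hodge--Tate weights of $V(\Pi)$ are distinct.
\end{theorem}

We claim novelty only for the proof. Deformations of higher order were treated by
Colmez, Dospinescu and Nizio\l{} \cite[th.~4.1]{CDN}, who start from Colmez's
theorem and adapt earlier proofs to their setting. The proof in \cite{Dext} also
starts from Colmez's theorem. It identifies $\Pi_1$, as a representation of the
Borel subgroup, with a quotient $\tilde D/\tilde D^+$ of modules over Fontaine's
rings, and determines the compactly supported part of the Kirillov model. It then
proves an explicit reciprocity law, which shows that the corresponding vectors are
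locally analytic and computes their pairing with $(\Pi_1^{\an})^*$. It concludes by
calculations in adapted bases and by irreducibility results for the Borel subgroup.
None of these steps is needed here.

\subsection{Ingredients of the proof}
We use three results which are also inputs of \cite{Dext}: the dimension,
irreducibility and determinant of $V(\Pi)$; the description of $\Pi_A^{\an}$ and of
its dual by sheaves on $\PP(\qp)$, due to Colmez and Dospinescu; and Fontaine's
description of $D_{\rm dR}$ by horizontal sections. They are stated in
Section~\ref{recall}. None of them concerns locally algebraic vectors. The two
implications between b) and c) are then obtained as follows.

$\bullet$ Lift a locally algebraic vector to $D_{\rig}\boxtimes\PP$ and restrict the
lift to $\zp$. The result extends meromorphically to an annulus which does not
depend on the vector. If no translate of the vector has a pole there, its whole
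$G$-orbit has a uniform radius of analyticity, and unitarity forces it to vanish
(Lemma~\ref{pole}). A single pole of a suitable lowest weight vector supplies the
horizontal sections required by Fontaine's criterion.

$\bullet$ Conversely, in the de Rham case, truncated Taylor expansion at a single
point of the annulus gives a finite-dimensional quotient of the
$\mathfrak{gl}_2$-module $(\Pi_A^{\an})^*$. Its dual consists of locally algebraic
vectors.

The reciprocity law of \cite{Cbig,Dext} compares these two constructions, polar
parts and Taylor expansions. We use one for each implication and never have to
compare them. This, together with Lemma~\ref{pole}, is the source of the
simplification.

The constructions themselves are due to others. Taking polar parts is the idea
behind Colmez's Kirillov model (\cite[ch.~VI]{Cbig}; see \cite{Cpoids} for a version
over the Robba ring, and \cite[\S7]{DLB}). The Taylor expansions are Colmez's maps,
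denoted $i_{j,n}$ in \cite{Dext}, where they are already combined with reflexivity to
produce locally analytic vectors. The lattice at which we truncate is the local form
of the module $t^bN_{\rig}$ used in \cite[ch.~VI]{Cbig} and \cite{DLB}.
Section~\ref{casimir} reproduces an argument of Dospinescu \cite{Dinf,Dext}, who
credits Colmez with the observation that $\mathfrak{gl}_2$ acts on Fontaine's
differential module. Finally, Lemma~\ref{span} is a form of the fact that
$D^{\natural}$ generates $D$ \cite{Cmirab}, also used in \cite{Dext}; we prove it
directly.

\subsection{Notation}\label{notation}
Let $\chi$ be the cyclotomic character, of Hodge--Tate weight $1$, let
$\Gamma=\mathrm{Gal}(\qp(\mu_{p^\infty})/\qp)$, and let
$\sigma_\alpha\in\Gamma$ be the element with $\chi(\sigma_\alpha)=\alpha$. A unitary
character $\omega$ of $\qp^*$ is also viewed as a Galois character; its Sen weight
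is $w(\omega)=\omega'(1)$. The Lie algebra $\g=\mathfrak{gl}_2$ has the basis
\[
a^+=\mat1000,\quad a^-=\mat0001,\quad u^+=\mat0100,\quad u^-=\mat0010 .
\]
We normalise the Casimir element, which is invariant under conjugation by $G$, as
\[
C=a^+(a^-+1)-u^+u^-\in U(\g).
\]
The irreducible algebraic representations of $G$ are the
$W_{a,b}=\mathrm{Sym}^{b-a-1}\otimes\det^a$, for integers $a<b$. Each is spanned by
the $(u^+)^iv$, where $v$ is a \emph{lowest weight vector}:
\begin{equation}\label{lowest}
u^-v=0,\qquad a^+v=av,\qquad a^-v=(b-1)v,\qquad (u^+)^{b-a}v=0 .
\end{equation}
In particular $Cv=abv$.

\section{Recollections and complements}\label{recall}

This section collects the results that we use without proof.

\subsection{Locally analytic vectors}\label{fa}
Objects of $\Rep_L(\delta)$ are admissible, so this category is abelian and its
morphisms have closed image \cite{ST02}. For such an object $\Pi$, the space
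$\Pi^{\an}$ is dense in $\Pi$. With the topology induced by
$\mathscr{C}^{\an}(G,\Pi)$ it is of compact type, hence reflexive, and its strong
dual $(\Pi^{\an})^*$ is a Fr\'echet space \cite[th.~7.1]{ST03}. Since
$\exp(X)v=\sum_i X^iv/i!$ for $v\in\Pi^{\an}$ and small $X\in\g$, the space
$\Pi^{\alg}$ is the sum of the $\g$-submodules of $\Pi^{\an}$ isomorphic to some
$W_{a,b}$ (cf.\ \cite[\S4.2]{Em}).

We shall use Grothendieck's \emph{factorisation theorem} \cite[cor.~8.9]{NFA}: if a
Hausdorff locally convex space $E$ is the union of an increasing sequence of
continuously embedded Fr\'echet spaces $E_n$, then any continuous linear map from a
Fr\'echet space to $E$ factors continuously through some $E_n$.

\subsection{$(\varphi,\Gamma)$-modules and connections}\label{phigamma}
Let $\Rob_m$ be the Fr\'echet algebra of analytic functions, defined over $L$, on the
annulus $0<v_p(T)\leq 1/(p^{m-1}(p-1))$. Let $\Rob=\varinjlim\Rob_m$ be the Robba ring
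and $\Ed\subset\Rob$ the field of bounded elements. Put $t=\log(1+T)$.

The category of $L$-representations $V$ of $\Gal$ is equivalent to that of \'etale
$(\varphi,\Gamma)$-modules over the $p$-adic completion of $\Ed$, over $\Ed$, or over
$\Rob$ \cite{Fo90,CC,Ke}. We denote the three modules by $D$, $D^\dagger$ and
$D_{\rig}=\Rob\otimes_{\Ed}D^\dagger$, and write $V=V(D)$. The $\Ed$-subspaces of
$D^\dagger$ stable under $\varphi$ and $\Gamma$ correspond to the subrepresentations
of $V$. The action of $\Gamma$ differentiates to a connection
$\nabla=\lim_{\alpha\to1}\frac{\sigma_\alpha-1}{\alpha-1}$ on $D_{\rig}$, above
$t(1+T)\frac{d}{dT}$ \cite[\S4]{Be}.

Choose a basis of $D^\dagger$, and let $D_m\subset D_{\rig}$ be its $\Rob_m$-span. For
$m$ large, $D_m$ is stable under $\nabla$, and two given bases define the same $D_m$.
The zeros of $t$ on the annulus are the $\zeta-1$, where $\zeta$ runs through the set
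$Z_m$ of roots of unity of order $p^n$, $n\geq m$. For $\zeta\in Z_m$ put
$K=L(\zeta)$ and
\[
Y^+=K[[t]]\otimes_{\Rob_m}D_m,\qquad Y=Y^+[1/t],\qquad S=Y^+/tY^+,
\]
where $\Rob_m\to K[[t]]$ is $f\mapsto f(\zeta e^t-1)$, which sends $t$ to $t$. The
connection extends to $Y$, above $t\frac{d}{dt}$, and induces a $K$-linear
endomorphism of $S$. We write $x\mapsto x_\zeta$ for the natural map
$D_m[1/t]\to Y$; it commutes with $t$ and $\nabla$. A meromorphic function without
poles is holomorphic, so an element $x\in D_m[1/t]$ lies in $D_m$ as soon as
$x_\zeta\in Y^+$ for every $\zeta\in Z_m$.

\begin{theorem}[Sen, Fontaine]\label{fontaine}
For $m$ large and every $\zeta\in Z_m$, the characteristic polynomial of $\nabla$ on
$S$ is the Sen polynomial of $V$, and
\[
\dim_K Y^{\nabla=0}=\dim_L D_{\rm dR}(V).
\]
\end{theorem}

See \cite[\S3]{Fo04} and \cite[\S5]{Be}. Up to rescaling $t$, our $Y^+$ is the factor
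of the usual module $D^+_{{\rm dif},n}$ cut out by $L\otimes_{\qp}\qp(\zeta)\to K$.
The references extend the constants from $\qp(\zeta)$ to $\qp(\mu_{p^\infty})$. This
commutes with taking the kernel of $\nabla$, which can be computed on
$t^{-i}Y^+/t^iY^+$ for $i$ large.

\subsection{The dictionary between $\Gal$ and $\GL_2(\qp)$}\label{dictionary}

\begin{theorem}[{\cite[th.~11.4]{Pa} for $p\geq5$;
\cite[th.~1.1, cor.~1.2]{CDP}}]\label{dim2}
If $\Pi\in\Rep_L(\delta)$ is supersingular, then $V(\Pi)$ is absolutely irreducible,
of dimension $2$ and of determinant $\chi\delta^{-1}$.
\end{theorem}

In particular $\Pi$ is infinite-dimensional, as Colmez's functor kills
finite-dimensional representations.

From now on we fix a deformation $\Pi_A$ of a supersingular $\Pi$, and we put
\[
\eta=\eps^{d-1}\qquad(\text{so $\eta=1$ if $d=1$}).
\]
An element $v$ of an $A$-module generates a free module of rank one if and only if
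$\eta v\neq0$. The kernel of $\eta$ on $\Pi_A$ is $\eps\Pi_A$, and all
Jordan--H\"older factors of $\Pi_A$ are isomorphic to $\Pi$.

Define $D$ and $\check D$ by $V(\check D)=V(\Pi_A)$ and
$V(D)=V(\Pi_A)^*\otimes\chi$. Let $(\DD,\omega)$ stand for either $(D,\delta)$ or
$(\check D,\delta^{-1})$. By exactness and Theorem~\ref{dim2}, $V(\DD)$ has dimension
$2d$, and $V(\DD)/\eps$ is absolutely irreducible of dimension $2$ and determinant
$\chi\omega$. Counting dimensions, we see that $V(\DD)$ is free of rank $2$ over $A$,
and that $\DD^\dagger$ has a basis $e_1,e_2$ over $A\otimes_L\Ed$. We use the
$\eps^ie_j$ to define $\DD_m$. Then $S$ is free of rank $2$ over $A_K=A\otimes_LK$,
and $S/\eps S\simeq\eta S$ is the analogue of $S$ for $V(\DD)/\eps$.

\begin{theorem}[Colmez--Dospinescu]\label{CD}
a) There is a $G$-equivariant sheaf $U\mapsto\DD_{\rig}\boxtimes_\omega U$ of
topological $A$-modules on $\PP=\PP(\qp)$, on which the centre acts by $\omega$. Its
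sections over $\zp$ are $\DD_{\rig}$, and
\[
\mat{p^k\alpha}{\beta}01x=(1+T)^\beta\varphi^k(\sigma_\alpha x)
\qquad(x\in\DD_{\rig},\ k\geq0,\ \alpha\in\zp^*,\ \beta\in\zp).
\]
The action of $G$ on $\DD_{\rig}\boxtimes_\omega\PP$ is continuous, and
differentiates to an action of $\g$ by continuous operators.

Let $\Res$ denote restriction to $\zp$. For $m$ large:

b) There is a continuous $A[G]$-linear surjection
$\pr:D_{\rig}\boxtimes_\delta\PP\to\Pi_A^{\an}$, and $\Res(\ker\pr)\subset D_m$.

c) There is an $A[G]$-linear topological embedding
$(\Pi_A^{\an})^*\subset\check D_{\rig}\boxtimes_{\delta^{-1}}\PP$. The map $\Res$
sends $(\Pi_A^{\an})^*$ continuously to $\check D_m$, and it sends the subspace
$\Pi_A^*$ to $\check D^\dagger$.
\end{theorem}

\begin{proof}[References]
Since its Jordan--H\"older factors are supersingular, $\Pi_A$ is canonically the
representation $\Pi_\delta(D)$ of \cite{CD} (see III.4, III.31, III.46 and III.48
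there). The sheaf, the action of $\g$, the surjection and the embedding are given by
\cite[prop.~VI.7, cor.~VI.12]{CD}, applied to $(D,\delta)$ and to
$(\check D,\delta^{-1})$; they are $A$-linear by functoriality. The same corollary
identifies $\ker\pr$ with the Fr\'echet space
$(\Pi_{\delta^{-1}}(\check D)^{\an})^*$, so the assertions involving $m$ follow from
the factorisation theorem (see also \cite[cor.~VI.13]{CD}). The embedding in c)
extends the inclusion $\Pi_A^*\subset\check D^\dagger\boxtimes_{\delta^{-1}}\PP$ of
\cite[\S0.5]{CD}.
\end{proof}

Extension by zero makes $\DD_{\rig}$ a topological direct summand of
$\DD_{\rig}\boxtimes_\omega\PP$, with projector $\Res$. This projector commutes with
the stabiliser of $\zp$, which is open in $G$, and therefore with $\g$. Put
$\tau=\mat01p0$ and $g_i=\mat pi01$. The partitions $\PP=\zp\sqcup\tau\zp$ and
$\zp=\bigsqcup_{i=0}^{p-1}g_i\zp$ give, for every global section $z$,
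\begin{align}
z&=\Res z+\tau\Res(\tau^{-1}z),\label{cover}\\
\Res z&=\sum_{i=0}^{p-1}(1+T)^i\varphi\bigl(\Res(g_i^{-1}z)\bigr).\label{refine}
\end{align}

\section{The Casimir element}\label{casimir}

Following \cite{Dinf,Dext}, we express the action of $\g$ in terms of $t$ and
$\nabla$.

\begin{proposition}\label{lie}
The operator $C$ acts on $\DD_{\rig}\boxtimes_\omega\PP$ as an element $c\in A$. Put
\[
P(X)=X^2-(w(\omega)+1)X+c\in A[X].
\]

a) On $\DD_{\rig}$ we have
\[
u^+=t,\qquad a^+=\nabla,\qquad a^-=w(\omega)-\nabla,\qquad tu^-=-P(\nabla).
\]

b) For $m$ large and every $\zeta\in Z_m$, the operator $P(\nabla)$ kills $S$, and
$P\bmod\eps$ is the characteristic polynomial of $\nabla$ on $S/\eps S$.
\end{proposition}

\begin{proof}
The operator $C$ is continuous, preserves $\DD_{\rig}$, and commutes with $A$ and
$G$. On $\DD_{\rig}$ it therefore commutes with $\varphi$, $\Gamma$ and $T$, and it is
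$\Rob$-linear because $L[T,T^{-1}]$ is dense in $\Rob$. So it comes from an $A$-linear
endomorphism of the Galois representation $V(\DD)$. By Burnside's theorem and
Nakayama's lemma, the Galois group spans $\mathrm{End}_A(V(\DD))\simeq M_2(A)$ over
$A$. Hence this endomorphism is a scalar $c\in A$. By \eqref{cover}, $C=c$ on all
global sections.

The first three formulas of a) come from differentiating those of
Theorem~\ref{CD}~a). The fourth is the equality $C=c$.

Take $m$ so large that $u^-e_1,u^-e_2\in\DD_m$. Then $P(\nabla)e_j\in t\DD_m$, so the
$A_K$-linear operator $P(\nabla)$ on $S$ is zero. On the plane $S/\eps S$, the trace
of $\nabla$ is the Sen weight $w(\omega)+1$ of $\det(V(\DD)/\eps)$. Thus its
characteristic polynomial differs from $P\bmod\eps$ by a constant. Both polynomials
annihilate $\nabla$, so they are equal.
\end{proof}

\section{Poles of locally algebraic vectors}\label{poles}

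In this section $(\DD,\omega)=(D,\delta)$. We fix $m$ large enough for
Theorems~\ref{fontaine} and~\ref{CD} and for Proposition~\ref{lie}.

\subsection{Existence of poles}

\begin{definition}
A vector $v\in\Pi_A^{\an}$ is \emph{regular} if $\Res z\in D_m$ for a lift
$z\in D_{\rig}\boxtimes_\delta\PP$ of $v$.
\end{definition}

By Theorem~\ref{CD}~b), the choice of lift does not matter. The regular vectors form
a subspace, which is stable under $u^+$ because $tD_m\subset D_m$.

\begin{lemma}\label{pole}
A $G$-stable subspace $E\subset\Pi_A^{\alg}$ consisting of regular vectors is zero.
\end{lemma}

\begin{proof}
By \eqref{cover}, $E$ lies in the image of the continuous map
\[
D_m\times D_m\to\Pi_A^{\an},\qquad(x,x')\mapsto\pr(x+\tau x'),
\]
whose source is a Fr\'echet space. Put $n(\beta)=\mat1\beta01$, and compose this map
with $v\mapsto(\beta\mapsto n(\beta)v)\in\mathscr{C}^{\an}(\zp,\Pi_A)$. The target is
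the union over $h\geq0$ of the Banach spaces of functions analytic on each coset of
$p^h\zp$. The factorisation theorem gives one $h$ such that, for all $v\in E$, the
function $\beta\mapsto n(\beta)v$ is analytic on $p^h\zp$.

Let $v\in E$ and apply this to $gv$, where $g=\mat{p^j}001$. Since
$g^{-1}n(\beta)g=n(p^{-j}\beta)$, the function $\beta\mapsto n(\beta)v$ is analytic on
$p^{h-j}\zp$ for every $j$. It thus agrees on all of $\qp$ with its Taylor series
$\sum_i\beta^i(u^+)^iv/i!$. This series is a polynomial because $v$ is locally
algebraic, and it is bounded on $\qp$ because $\Pi_A$ is unitary. Hence it is
constant.

So $n(\qp)$ acts trivially on $E$, and so do its conjugates, which generate
$\mathrm{SL}_2(\qp)$. As $\qp^*\,\mathrm{SL}_2(\qp)$ has finite index in $G$, each
$v\in E$ generates a finite-dimensional subrepresentation of $\Pi_A$. The
Jordan--H\"older factors of $\Pi_A$ are infinite-dimensional, so $v=0$.
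\end{proof}

\subsection{From a pole to horizontal sections}

\begin{proposition}\label{algdR}
If $\eta\Pi_A^{\alg}\neq0$, then $V(\Pi_A)$ is de Rham and the Hodge--Tate weights of
$V(\Pi)$ are distinct.
\end{proposition}

\begin{proof}
By Lemma~\ref{pole}, $\eta\Pi_A^{\alg}$ contains a vector which is not regular. Now
$\Pi_A^{\alg}$ is generated under $u^+$ by lowest weight vectors, and $u^+$ preserves
regularity. Hence there are integers $a<b$ and a vector $v$ satisfying
\eqref{lowest} such that $\eta v$ is not regular. In particular $Av$ is free of rank
one. Evaluating $C$ and $a^++a^-$ on $v$ gives $c=ab$ and $w(\delta)=a+b-1$, that is,
\[
P(X)=(X-a)(X-b).
\]
By Proposition~\ref{lie}~b), the Sen weights of $V(D)/\eps$ are $a$ and $b$.

Let $z$ be a lift of $v$, and let $x=\Res z\in D_{\rig}$. By \eqref{lowest}, the
sections $(u^+)^{b-a}z$, $(a^+-a)z$ and $u^-z$ lie in $\ker\pr$. Applying $\Res$, we
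get
\[
t^{b-a}x\in D_m,\qquad(\nabla-a)x\in D_m,\qquad P(\nabla)x\in tD_m .
\]
So $x\in D_m[1/t]$, while $\eta x\notin D_m$. Choose $\zeta\in Z_m$ such that $\eta x$
has a pole at $\zeta-1$. Then $y=x_\zeta\in Y$ satisfies
\begin{equation}\label{y}
\eta y\notin Y^+,\qquad(\nabla-a)y\in Y^+,\qquad(\nabla-b)(\nabla-a)y\in tY^+ .
\end{equation}
Consider the $A_K$-modules $Y'\subset Y^+\subset Y''$ defined by
\[
Y'=\{y'\in Y^+\mid(\nabla-b)y'\in tY^+\},\qquad Y''=Y^++A_Ky .
\]
By Proposition~\ref{lie}~b), $\nabla$ is diagonalisable on $S$, with eigenvalues $a$
and $b$, each of multiplicity $d$. Hence $\dim_KY^+/Y'=d$. Also $Y''/Y^+\simeq A_K$,
since $\eta y\notin Y^+$. Therefore $\dim_KY''/Y'=2d$.

The operator $\nabla-a$ maps $Y''$ to $Y'$, by \eqref{y} and because $P(\nabla)$ kills
$S$. It is bijective on $Y'$. Indeed, the filtration
$Y'\supset tY^+\supset t^2Y^+\supset\cdots$ is separated and complete, and the
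eigenvalues of $\nabla-a$ on its finite-dimensional graded pieces are nonzero: they
are $b-a$ on $Y'/tY^+$, and $j$, $j+b-a$ on $t^jY^+/t^{j+1}Y^+$ for $j\geq1$. It
follows that
\[
Y''=Y'\oplus(Y'')^{\nabla=a}.
\]
Thus $t^{-a}(Y'')^{\nabla=a}$ is a subspace of $Y^{\nabla=0}$ of dimension
$2d=\dim_LV(D)$, and $V(D)$ is de Rham by Theorem~\ref{fontaine}. So is its Cartier
dual $V(\Pi_A)$, and the weights of $V(\Pi)$ are $1-b$ and $1-a$.
\end{proof}

\section{Construction of locally algebraic vectors}\label{construction}

In this section $(\DD,\omega)=(\check D,\delta^{-1})$. The letters $P$, $Y^+$, $Y$ and
$S$ now refer to this pair.

\begin{lemma}\label{span}
The space $\Res(\eta\Pi_A^*)$ spans $\eta\check D^\dagger$ over $\Ed$.
\end{lemma}

\begin{proof}
Let $F\subset\eta\check D^\dagger$ be the span. The space $\eta\Pi_A^*$ is
$G$-stable, and it is nonzero by the Hahn--Banach theorem. Hence $F$ is
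$\Gamma$-stable, and it is nonzero by \eqref{cover}. By \eqref{refine} we have
$F\subset\Ed\varphi(F)$. The dimension of the right-hand side is at most that of $F$,
so equality holds and $F$ is $\varphi$-stable. But $\eta\check D^\dagger$ corresponds
to the irreducible representation $\eta V(\Pi_A)\simeq V(\Pi)$. Therefore
$F=\eta\check D^\dagger$.
\end{proof}

\begin{proposition}\label{dRalg}
If $V(\Pi_A)$ is de Rham and $V(\Pi)$ has Hodge--Tate weights $a<b$, then
$\eta\Pi_A^{\alg}\neq0$.
\end{proposition}

\begin{proof}
Put $M=(\Pi_A^{\an})^*$. Take $m$ large enough for Theorems~\ref{fontaine}
and~\ref{CD} and for Proposition~\ref{lie}. By Lemma~\ref{span} we may also assume
that $\eta e_1$ and $\eta e_2$ lie in the $\Rob_m$-span of $\Res(\eta M)$. Fix any
$\zeta\in Z_m$. Then the elements $(\Res\mu)_\zeta$, for $\mu\in\eta M$, generate
$\eta Y^+$ over $K[[t]]$.

Let $H=Y^{\nabla=0}$. Horizontal sections which are independent over $K$ are
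independent over $K((t))$, so Theorem~\ref{fontaine} gives $Y=H((t))$, with
$\nabla=j$ on $t^jH$. The lattice $Y^+$ is $\nabla$-stable and lies between
$t^iH[[t]]$ and $t^{-i}H[[t]]$ for some $i$. Consequently
\[
Y^+=\prod_jt^jH_j,\qquad S=\bigoplus_jt^j(H_j/H_{j-1}),
\]
for an increasing sequence of $A_K$-submodules $H_j\subset H$, zero for $j\ll0$. So
$\nabla$ is diagonalisable on $S$. Its eigenvalues are $a$ and $b$, hence $H_j=0$ for
$j<a$, and $t^aH_a$ is the eigenspace for $a$. This eigenspace is not killed by
$\eta$, as $a$ is an eigenvalue on $\eta S\simeq S/\eps S$. We have shown that
\begin{equation}\label{position}
Y^+\subset t^aH[[t]],\qquad\eta Y^+\not\subset t^bH[[t]].
\end{equation}
Moreover, by Proposition~\ref{lie}~b), the difference $P(X)-(X-a)(X-b)$ is a constant
in $A$ which kills the free $A_K$-module $S$. Hence $P(X)=(X-a)(X-b)$, and
$w(\delta^{-1})=a+b-1$.

Now consider the $A$-linear map
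\[
q:M\to t^aH[[t]]/t^bH[[t]],\qquad\mu\mapsto(\Res\mu)_\zeta .
\]
Its target is finite-dimensional. It is continuous, because it depends only on
finitely many Taylor coefficients of $\Res\mu\in\check D_m$ at $\zeta-1$. By
\eqref{position} and the choice of $m$, we have $q(\eta M)\neq0$.

By Proposition~\ref{lie}~a), the map $\mu\mapsto(\Res\mu)_\zeta$ carries $u^+$,
$a^+$, $a^-$ and $u^-$ to the operators $t$, $\nabla$, $a+b-1-\nabla$ and
$-t^{-1}P(\nabla)$ on $Y$. All four preserve both $t^aH[[t]]$ and $t^bH[[t]]$. For the
last one, this follows from
\[
t^{-1}P(\nabla)(t^jf)=(j-a)(j-b)\,t^{j-1}f\qquad(f\in H).
\]
So $Q=q(M)$ is a finite-dimensional quotient of the $\g$-module $M$, on which $a^+$
and $a^-$ are diagonalisable with integer eigenvalues. Its $L$-dual $Q^*$ is
therefore a direct sum of irreducible algebraic representations. By reflexivity, the
transpose of $q$ is a $\g$-equivariant map $Q^*\to M^*=\Pi_A^{\an}$. Its image lies
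in $\Pi_A^{\alg}$ by \S\ref{fa}, and it is not killed by $\eta$ because
$q(\eta M)\neq0$.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{general}]
Condition b) says that $\eta\Pi_A^{\alg}\neq0$, so it is equivalent to c) by
Propositions~\ref{algdR} and~\ref{dRalg}. Condition a) implies b), since
$\eps\Pi_A$ is a proper closed subspace. Assume b), and let $\Pi'$ be the closure of
$\Pi_A^{\alg}$, which is stable under $A$ and $G$. Its image in
$\Pi_A/\eps\Pi_A\simeq\Pi$ is a nonzero closed subrepresentation, so
$\Pi_A=\Pi'+\eps\Pi_A$. As $\eps$ is nilpotent, $\Pi'=\Pi_A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $\Pi^{\alg}\neq0$, the case $d=1$ of Theorem~\ref{general} shows that the
Hodge--Tate weights of $V(\Pi)$ are distinct. Let $\eps$ act on $\Pi_1$ as the
composite $\Pi_1\to\Pi\to\Pi_1$. Then $\Pi_1$ is a deformation of $\Pi$ to
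$L[\eps]/(\eps^2)$, with $\eps\Pi_1=\Pi$. As $\Pi_1^{\alg}\cap\Pi=\Pi^{\alg}$, the
three conditions of Theorem~\ref{main} are those of Theorem~\ref{general} for $d=2$.
\end{proof}

\begin{thebibliography}{99}
\footnotesize

\bibitem{Be} L.~Berger, Repr\'esentations $p$-adiques et \'equations
diff\'erentielles, Invent. Math. 148 (2002), 219--284.

\bibitem{CC} F.~Cherbonnier, P.~Colmez, Repr\'esentations $p$-adiques
surconvergentes, Invent. Math. 133 (1998), 581--611.

\bibitem{Cmirab} P.~Colmez, $(\varphi,\Gamma)$-modules et repr\'esentations du
mirabolique de $\GL_2(\qp)$, Ast\'erisque 330 (2010), 61--153.

\bibitem{Cbig} P.~Colmez, Repr\'esentations de $\GL_2(\qp)$ et
$(\varphi,\Gamma)$-modules, Ast\'erisque 330 (2010), 281--509.

\bibitem{Cpoids} P.~Colmez, Correspondance de Langlands locale $p$-adique et
changement de poids, J. Eur. Math. Soc. 21 (2019), 797--838.

\bibitem{CD} P.~Colmez, G.~Dospinescu, Compl\'et\'es universels de repr\'esentations
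de $\GL_2(\qp)$, Algebra Number Theory 8 (2014), 1447--1519. Cited with the numbering
of arXiv:1301.7647v1.

\bibitem{CDN} P.~Colmez, G.~Dospinescu, W.~Nizio\l, Correspondance de Langlands
locale $p$-adique et anneaux de Kisin, arXiv:2204.11217.

\bibitem{CDP} P.~Colmez, G.~Dospinescu, V.~Pa\v{s}k\={u}nas, The $p$-adic local
Langlands correspondence for $\GL_2(\qp)$, Camb. J. Math. 2 (2014), 1--47.

\bibitem{Dinf} G.~Dospinescu, Actions infinit\'esimales dans la correspondance de
Langlands locale $p$-adique, Math. Ann. 354 (2012), 627--657.

\bibitem{Dext} G.~Dospinescu, Extensions de repr\'esentations de de Rham et vecteurs
localement alg\'ebriques, arXiv:1302.4567; Compos. Math. 151 (2015).

\bibitem{DLB} G.~Dospinescu, A.-C.~Le Bras, Rev\^etements du demi-plan de Drinfeld et
correspondance de Langlands $p$-adique, Ann. of Math. 186 (2017), 321--411.

\bibitem{Em} M.~Emerton, Locally analytic vectors in representations of locally
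$p$-adic analytic groups, Mem. Amer. Math. Soc. 248 (2017), no.~1175.

\bibitem{Fo90} J.-M.~Fontaine, Repr\'esentations $p$-adiques des corps locaux~I, in
The Grothendieck Festschrift, vol.~II, Progr. Math. 87, Birkh\"auser, 1990, 249--309.

\bibitem{Fo04} J.-M.~Fontaine, Arithm\'etique des repr\'esentations galoisiennes
$p$-adiques, Ast\'erisque 295 (2004), 1--115.

\bibitem{Ke} K.~Kedlaya, Slope filtrations revisited, Doc. Math. 10 (2005), 447--525.

\bibitem{Pa} V.~Pa\v{s}k\={u}nas, The image of Colmez's Montreal functor, Publ. Math.
IH\'ES 118 (2013), 1--191.

\bibitem{PaBM} V.~Pa\v{s}k\={u}nas, On the Breuil--M\'ezard conjecture, Duke Math. J.
164 (2015), 297--359.

\bibitem{NFA} P.~Schneider, Nonarchimedean functional analysis, Springer, 2002.

\bibitem{ST02} P.~Schneider, J.~Teitelbaum, Banach space representations and Iwasawa
theory, Israel J. Math. 127 (2002), 359--380.

\bibitem{ST03} P.~Schneider, J.~Teitelbaum, Algebras of $p$-adic distributions and
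admissible representations, Invent. Math. 153 (2003), 145--196.

\end{thebibliography}
\end{document}
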